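\documentclass[reqno,12pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\kb}{\bar{k}}
\newcommand{\pD}{{}^{\mathrm{p}}\!D}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Conf}{Conf}
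\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\title[Global heights for wild-by-tame groups]{The Darda--Yasuda conjecture and global heights for wild-by-tame groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count the extensions of $\FF_q(t)$ whose Galois group has a normal Sylow $p$-subgroup of order $p$, where $p$ is the characteristic, ordered by the height attached to a faithful modular representation.
For large $q$ we prove the Darda--Yasuda conjecture for all such groups and representations, apart from one boundary case, which requires an element acting on the Sylow subgroup with order three.
For split metacyclic groups and balanced heights we also find the leading constant.
At exponent one its Euler factors are stringy point counts of the quotient variety, which gives a global form of the wild McKay correspondence.
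\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent In \cite{Malle}, Malle conjectured that the number of extensions of a number field with Galois group $G$ and discriminant at most $B$ grows like $B^a(\log B)^{b-1}$.
A corrected version over $\FF_q(t)$, for $q$ large and coprime to $\#G$, was proved by Landesman and Levy in \cite{LL}.
When the characteristic $p$ divides $\#G$, wild ramification changes both exponents.
Darda and Yasuda \cite[Conj.~1.1]{DY} predict that they can then be read off from the moduli space of local $G$-torsors.
Natural heights for this problem come from the $\bv$-functions of the wild McKay correspondence, which Tavernier and Yasuda \cite{TY} computed for the groups $\ZZ/p\ZZ\rtimes\ZZ/m\ZZ$.
In this paper we treat the global problem for all groups
\[G=P\rtimes H,\qquad P=\ZZ/p\ZZ,\qquad p\nmid \#H.\]
The group $H$ need not be abelian or solvable.

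\subsection{Counting wild extensions}
Let $K=\FF_q(t)$ and let $V$ be a faithful representation of $G$, defined over $\FF_q$.
At each place $x$, a homomorphism $\varphi$ from the absolute Galois group of $K$ to $G$ has a \emph{type} $\tau_x=(\gamma,j)$.
Here $\gamma\in H$ describes the tame inertia and $j\geq0$ measures the wild ramification.
The local torsors of type $\tau$ have $\delta(\tau)$ moduli, and the $\bv$-function of $V$ is constant on them.
We set
\[\Ht(\varphi)=\prod_x q_x^{\bv(\tau_x)},\qquad a=\max_{\tau\neq(1,0)}\frac{1+\delta(\tau)}{\bv(\tau)}.\]
The types attaining the maximum are called \emph{minimal}, and $b$ is their number up to $\gamma\mapsto\gamma^q$.
We call $\varphi$ \emph{regular} if it remains surjective over $\overline{\FF}_q(t)$; the other homomorphisms make up the thin set that we remove.
Let $N(B)$ be the number of regular $\varphi$ with $\Ht(\varphi)\leq B$.

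\begin{thm}[Theorems \ref{thm:exceptional} and \ref{thm:main}]\label{intro:main}
Suppose that $V$ is not exceptional in the sense of Definition \ref{def:raising}. This is automatic if $3\nmid[G:C_G(P)]$, and also if $a>1/2$.
Then for $q$ sufficiently large in terms of $G$ and $V$,
\[N(B)\asymp B^a(\log B)^{b-1}\qquad(B\to\infty).\]
\end{thm}

\noindent In particular, when $p\not\equiv1\pmod3$ there is no condition on $H$ or on $V$.
Previous global results in the wild case include those for abelian $p$-groups \cite{Lagemann,DYab} and for certain $p$-groups of class two \cite{GS,GS2}.
For subgroups of $\ZZ/p\ZZ\rtimes\FF_p^\times$, local extensions are counted in \cite{KM,TY,Seguin}.
Seguin \cite{Seguin} singles out groups with both tame and wild ramification as the missing case, and announces a sequel on global fields.

\subsection{$\bv$-functions}
The action of $\gamma\in H$ on $P$ is recorded by a fraction $\mu(\gamma)\in[0,1)$.
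Our global argument applies when every minimal tame type has $\mu(\gamma)\leq1/2$, and $V$ is called exceptional otherwise.
This is almost no restriction, because we show that every $\bv$-function satisfies
\[\bv(\gamma^2,0)+\bv(\gamma,1)\leq3\,\bv(\gamma,0)\qquad\text{whenever }\mu(\gamma)>1/2.\]
So the tame types that we cannot treat are never cheaper than all the other types, and they can tie only when $\mu(\gamma)=2/3$.
Permutation representations give the following cases of the wild Malle conjecture.

\begin{cor}[Corollary \ref{cor:disc}]
Let $q$ be large. For every $G$ as above, the conjecture holds for regular Galois extensions ordered by discriminant.
If $m\geq5$ is an odd divisor of $p-1$, then the number of extensions of degree $p$ and discriminant at most $B$, whose Galois closure is regular with group $\ZZ/p\ZZ\rtimes\ZZ/m\ZZ$, is
\[\asymp B^{\frac{2m}{(m+1)(p-1)}}.\]
\end{cor}

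\noindent This exponent is strictly larger than the one given by Malle's formula.
The permutation representation of degree $p$ with $m=3$ is exceptional.
We do not prove the conjecture for exceptional representations, and we do not treat small $q$ or other base curves.

\subsection{The wild McKay correspondence}
Let $\Gamma_x$ be the absolute Galois group of $K_x$, and let
\[Z_x(s)=\frac1{\#G}\sum_{\varphi\colon\Gamma_x\to G}q_x^{-s\bv(\varphi)}.\]

\begin{thm}[Theorem \ref{thm:constant}]
In Theorem \ref{intro:main}, let $G=\ZZ/p\ZZ\rtimes\ZZ/m\ZZ$ be non-abelian and let $q\equiv1\pmod m$.
Suppose that the height is balanced, meaning that the elements $\gamma$ of the minimal types generate $\ZZ/m\ZZ$. Then
\[\lim_{s\to a^+}(s-a)^b\sum_{\varphi\text{ regular}}\Ht(\varphi)^{-s}
=\frac{p}{\prod_{\tau\text{ minimal}}\bv(\tau)}\left(\frac{q}{(q-1)\log q}\right)^{b}\prod_x(1-q_x^{-1})^bZ_x(a).\]
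\end{thm}

\noindent If $a=1$ and $G$ contains no pseudo-reflection, then $q_x^{\dim V}Z_x(1)$ is the stringy point count of $V/G$ over $\FF_{q_x}$ by \cite{Yasuda}.
It is therefore the number of points of any crepant resolution, as in Peyre's constant.
Loughran and Santens \cite{LS} predict the leading constant for tame groups and note that no prediction was available in the wild case.

\subsection{Lifting tame extensions}
We count $G$-extensions as lifts of $H$-extensions.
The number of lifts with given ramification is a product of local masses, up to a defect governed by a Hasse--Witt operator.
The main task is to average this defect.
Since the moduli space of lifts is not finite over the space of branch points, it cannot be compared with characteristic zero in the usual way.
We instead regard it as a complete intersection and apply the method of Hooley and Katz \cite{Hooley} (see also \cite{Skorobogatov}), with the Hurwitz space of $H$ as a coefficient sheaf.
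The singular locus is bounded using exact differentials, and the Betti numbers are bounded using \cite{Katz} and \cite{LL}.
Related statistics of Hasse--Witt operators are studied in \cite{CEZB,GTW}.

\subsection{Structure}
In Section \ref{sec:local} we describe the local torsors and the minimal types of a $\bv$-function.
In Section \ref{sec:lifts} we count the lifts of a single $H$-extension.
In Section \ref{sec:betti} we bound Betti numbers, and in Section \ref{sec:mean} we average the defect over tame branch points.
Finally, in Section \ref{sec:count} we prove the counting theorems and work out an example for $S_3$.

\subsection{Notation}
We write $k=\FF_q$, $q_x=q^{\deg x}$, and $\chi\colon H\to\FF_p^\times$ for the action on $P=\FF_p$.
We fix compatible roots of unity $\zeta^s\in\kb$ for $s\in\ZZ_{(p)}/\ZZ$.
They determine a generator $\pi^s\mapsto\zeta^s\pi^s$ of tame inertia.
We define $\mu(\gamma)\in[0,1)$ and $\alpha(\gamma)\in\{0,\dots,p-2\}$ by
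\[\chi(\gamma)=\zeta^{-\mu(\gamma)},\qquad\alpha(\gamma)=(p-1)\mu(\gamma).\]
\'Etale cohomology is taken over $\kb$, with coefficients in $\QQ_\ell$ for some $\ell\neq p$.
The letters $C$ and $\epsilon$ denote positive constants which may change from line to line and do not depend on $q$.
Constants implied by $O$, $\ll$ and $\asymp$ may depend on $q$.

\section{Local torsors and $\bv$-functions}\label{sec:local}

\subsection{Ramification types}
We use twisted Artin--Schreier theory, for which see also \cite{Seguin}.
Let $F$ be $K$ or $K_x$, and let $\rho$ be a homomorphism from its absolute Galois group to $H$.
By Kummer theory there is a non-zero $\theta\in F^{\mathrm{sep}}$ on which the Galois group acts through $(\chi\rho)^{-1}$. Put
\[f=\theta^{p-1}\in F,\qquad\wp(y)=fy^p-y.\]
The kernel $\FF_p\theta^{-1}$ of $\wp$ is the Galois module $P$.
Lifts of $\rho$ to $G$ are $1$-cocycles with values in $P$, and $H^1(F,P)=F/\wp F$.
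The class of $g$ corresponds to the equation $z^p-z=\theta g$.

Now let $F=K_x$, with uniformiser $\pi$, and let $\gamma$ be the image of the generator of tame inertia.
Put $L_x=\{y\in K_x:\theta y\text{ is integral}\}$.
If $y$ has a pole of order $i\geq1$ relative to $L_x$, then $\wp(y)$ has a pole of order $pi-\alpha(\gamma)$.
The \emph{level} of a class is the least $j\geq0$ for which it has a representative in $\pi^{-j}L_x$.
Thus either $j=0$ and the lift is tame, or $p\nmid j+\alpha(\gamma)$ and the lift is wild, with upper ramification jump $j-\mu(\gamma)$.
Modulo the classes of level zero there are $q_x^{\delta(\gamma,j)}$ classes of level at most $j$, where
\[\delta(\gamma,j)=j-\left\lfloor\frac{j+\alpha(\gamma)}p\right\rfloor\geq\frac j2.\]

A \emph{type} is a pair $\tau=(\gamma,j)$, with $\gamma$ taken up to conjugacy, such that $j=0$ or $p\nmid j+\alpha(\gamma)$.
A \emph{rational type} is an orbit of types under $\gamma\mapsto\gamma^q$.
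Each local homomorphism to $G$ has a rational type.
We define the \emph{mass} $\omega_x(\tau)$ to be $1$ if $j=0$, and $q_x^{\delta(\tau)}(1-q_x^{-1})$ otherwise.

\begin{defi}\label{def:raising}
A \emph{raising function} is here a function $c$ from rational types to $\QQ_{\geq0}$, vanishing only at $(1,0)$, such that
\[\limsup_{j\to\infty}\frac{1+\delta(\gamma,j)}{c(\gamma,j)}<a:=\sup_{\tau\neq(1,0)}\frac{1+\delta(\tau)}{c(\tau)}\qquad\text{for all }\gamma.\]
The finitely many types attaining the supremum are \emph{minimal}, and the other non-trivial types are \emph{non-minimal}.
We let $b$ be the number of minimal rational types.
We call $c$ \emph{exceptional} if some minimal type $(\gamma,0)$ has $\mu(\gamma)>1/2$.
A representation is exceptional if its $\bv$-function is.
\end{defi}

\noindent On non-minimal types the ratio $(1+\delta)/c$ is bounded away from $a$, and $1+j\leq2(1+\delta)\leq2ac$.
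Hence there is a $\kappa>0$ such that
\begin{equation}\label{eq:gap}
1+\delta(\tau)\leq a\,c(\tau)-\kappa\,(1+j+c(\tau))\qquad\text{for all non-minimal }\tau.
\end{equation}

\subsection{$\bv$-functions of representations}
Let $V$ be faithful. Let $E/\kb((\pi))$ be the extension cut out by a local homomorphism, and let $I\subset G$ be its group.
The tuning module $\Hom_I(V^*,\OO_E)$ is free over $\kb[[\pi]]$, and $\bv$ is the $\pi$-adic valuation of the determinant of a basis.

Let $\sigma$ generate $P$.
As a module over $P\rtimes\langle\gamma\rangle$, the space $V^*\otimes\kb$ is a direct sum of uniserial modules, which we call \emph{blocks} (see \cite[\S2]{TY}).
A block of dimension $d\leq p$ has one generator $y$, with relations $(\sigma-1)^dy=0$ and $\gamma y=\zeta^{s_0}y$.
The eigenvalues of $\gamma$ on it are the $\zeta^{s_i}$, where the \emph{entries} of the block are the fractional parts
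\[s_i=\{s_0-i\mu(\gamma)\},\qquad0\leq i<d.\]
We put $D_V=\sum\binom d2$, summed over the blocks. This is positive and independent of $\gamma$.
The following is the formula of \cite[\S4]{TY} in our notation.

\begin{lem}\label{lem:v}
The number $\bv(\gamma,0)$ is the sum of all the entries. For $j>0$,
\[\bv(\gamma,j)=\sum_{\text{blocks}}\ \sum_{i=0}^{d-1}\min\left\{x\in s_i+\ZZ:\ x\geq\frac{i(j-\mu(\gamma))}p\right\}.\]
The function $\bv$ is a raising function, and $a\geq p/D_V$.
\end{lem}

\begin{proof}
The tame case follows by diagonalising $\gamma$.
In the wild case we may assume that $\sigma z=z+1$ and $\gamma z=\zeta^{\mu}z$.
The valuation of $z$ is $-(j-\mu)/p$, so the valuations of $1,z,\dots,z^{p-1}$ are distinct modulo the tame value group.
The tuning module of a block is
\[\{y\in\OO_E:(\sigma-1)^dy=0,\ \gamma y=\zeta^{s_0}y\},\]
and it has the basis $\pi^{x_i}z^i$, where $x_i$ is the minimum in the statement.
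The matrix $((\sigma-1)^h\pi^{x_i}z^i)_{h,i}$ is triangular with diagonal entries $i!\,\pi^{x_i}$. This proves the formula.

Replacing $j>0$ by $j+p$ adds $p-1$ to $\delta$ and $D_V$ to $\bv$.
So $(1+\delta)/\bv$ tends to $(p-1)/D_V$, while its value at $(1,p-1)$ is $p/D_V$.
\end{proof}

\subsection{Minimal tame types}

\begin{thm}\label{thm:exceptional}
Suppose that $(\gamma,0)$ is minimal for $\bv$ and that $\mu(\gamma)>1/2$.
Then $\mu(\gamma)=2/3$, the types $(\gamma^2,0)$ and $(\gamma,1)$ are also minimal, and $1/a$ is an integer greater than one.
\end{thm}

\begin{proof}
Put $r=1-\mu(\gamma)\in\frac1{p-1}\ZZ$. Then $0<r<1/2$, $p\geq5$ and $s_i=\{s_0+ir\}$.
Call an entry \emph{large} if it is at least $1/2$, and let $W$ be the number of large entries.
Then $\bv(\gamma^2,0)=2\bv(\gamma,0)-W$.
By Lemma \ref{lem:v}, the difference $\bv(\gamma,1)-\bv(\gamma,0)$ is the number of entries with $s_i<ir/p$.
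Each of these is preceded by the large entry $s_{i-1}=s_i+1-r$. Hence
\[\bv(\gamma^2,0)+\bv(\gamma,1)\leq3\bv(\gamma,0).\]
As $\delta(\gamma,1)=1$, the left side is at least $1/a+2/a$, and the right side is $3/a$.
So both types on the left are minimal, $W=\bv(\gamma,0)=1/a$, and
\begin{equation}\label{eq:star}
\text{every large entry $s_{i-1}$ is followed by an entry $s_i=s_{i-1}+r-1<ir/p$.}
\end{equation}
Write $\Sigma$ for the sum of the entries of a block. The inequality $a\geq p/D_V$ becomes
\begin{equation}\label{eq:DV}
\sum_{\text{blocks}}\binom d2\geq p\sum_{\text{blocks}}\Sigma=pW>0.
\end{equation}
A block without large entries has $\Sigma\geq r\binom d2$.

Suppose that $r\leq1/4$.
By \eqref{eq:star} a large entry is at least $1-r$, so a predecessor would also be large, which \eqref{eq:star} forbids.
Thus only $s_0$ can be large. In that case $(d-2)r<1/2$ and
\[\Sigma\geq1-r+r\binom{d-1}2\geq r\binom d2.\]
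Since $r\geq1/(p-1)$, this contradicts \eqref{eq:DV}.

Therefore $r>1/4$ and $p\geq7$, and among any three consecutive entries one is large.
Consider a block with exactly one large entry. It has $d\leq5$ and $\Sigma>1/2$.
If $d=4$ then one further entry is at least $r$, so $\Sigma\geq1$.
If $d=5$ then two further entries are at least $r$, so $\Sigma>5/4$.
Hence a block with at most one large entry satisfies $\binom d2\leq8\Sigma$, and even $\binom d2\leq6\Sigma$ if $\Sigma\leq1$.
By \eqref{eq:DV} this rules out $W=1$.

Finally, suppose that $r\neq1/3$. Then $p\geq11$, so by \eqref{eq:DV} some block has two large entries.
Let $s_{i-1}$ and $s_{i'-1}$ be the first two. Then $i\leq3$, $i'-i\in\{2,3\}$ and $s_i<3r/p$.
\begin{itemize}
\item If $i'-i=2$, then $s_i\geq1-2r\geq2/(p-1)>3r/p$.
\item If $i'-i=3$ and $3r<1$, then $s_i\geq1-3r\geq1/(p-1)>3r/p$.
\item If $i'-i=3$ and $3r>1$, write $3r=1+h/(p-1)$. Here $h\geq2$, because $3\mid p-1+h$.
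We have $s_i\geq3r-1$ if $i=3$, and $s_{i'}\geq3r-1$ with $i'\leq5$ otherwise.
So $3r-1<5r/p$, that is, $h(3p-5)<5p-5$.
\end{itemize}
Each case is a contradiction.
\end{proof}

\section{Lifts of a tame extension}\label{sec:lifts}

\subsection{The defect}
Fix a regular homomorphism $\rho$ from the absolute Galois group of $K$ to $H$, with inertia generators $\gamma_x$.
We may take
\[f=\lambda\prod_{x\neq\infty}\pi_x^{\alpha(\gamma_x)},\]
where $\pi_x$ is the monic polynomial of $x$ and $\lambda$ lies in a fixed set of representatives for $k^\times/k^{\times(p-1)}$.
The lattices $L_x$ define the line bundle $L=\OO(-e\infty)$, where $e=\sum_x\mu(\gamma_x)\deg x$.
For an effective divisor $D=\sum j_xx$ put
\[L'=L\left(\sum_x\left\lfloor\frac{j_x+\alpha(\gamma_x)}p\right\rfloor x\right),\qquad L''=L(D),\qquad\delta(D)=\sum_x\delta(\gamma_x,j_x)\deg x.\]
Then $\wp^{-1}(L''_x)=L'_x$ and $\delta(D)=\deg L''-\deg L'$. We define
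\[\sigma(\rho,D)=\#\operatorname{coker}\big(\wp\colon H^1(L')\to H^1(L'')\big),\]
and the \emph{defect}
\[\mathcal E(\rho,D)=q^{\delta(D)}(\sigma(\rho,D)-1)-1.\]
We call $(\rho,D)$ a \emph{pair} if $\tau_x=(\gamma_x,j_x)$ is a type for every $x$.

\begin{lem}\label{lem:lifts}
The function $\sigma(\rho,D)$ is non-increasing in $D$ and is at most $p^e$.
If $(\rho,D)$ is a pair, then the number of regular lifts of $\rho$ with level exactly $j_x$ at every $x$ is
\[p\prod_x\omega_x(\tau_x)+p\sum_{J\subset\operatorname{supp}D}(-1)^{\#J}\,\mathcal E(\rho,D_J),\qquad D_J=D-\sum_{x\in J}x.\]
\end{lem}

\begin{proof}
Let $\mathrm{Sel}$ be the group of classes of level at most $D$. It is the kernel of
\begin{equation}\label{eq:loc}
K/\wp K\longrightarrow\bigoplus_xK_x/(L''_x+\wp K_x).
\end{equation}
Consider $\wp$ as a map from the complex $K\to\bigoplus K_x/L'_x$ to the complex $K\to\bigoplus K_x/L''_x$.
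It is injective in degree one, so its cone gives an exact sequence
\[0\to P(K)\to H^0(L')\to H^0(L'')\to\mathrm{Sel}\to H^1(L')\to H^1(L''),\]
in which the cokernel of the last map is that of \eqref{eq:loc}.
This proves the monotonicity.
For $D=0$ the last map is a Frobenius-linear operator minus the identity, on a space of dimension at most $e$. Its kernel and cokernel therefore have order at most $p^e$.

Each class contains $p/\#P(K)$ cocycles.
By Riemann--Roch there are thus $p\,q^{\delta(D)}\sigma(\rho,D)$ lifts of level at most $D$.
A lift fails to be regular exactly when its class dies over $\kb(t)$.
By inflation--restriction there are $p$ such lifts, all of level zero.
The formula follows by inclusion--exclusion, since $\sum_J(-1)^{\#J}q^{\delta(D_J)}=\prod_x\omega_x(\tau_x)$.
\end{proof}

\subsection{Exact differentials}
We now work over $\kb$.
Let $L'$ and $L''$ be any line bundles on $\PP^1$ with $\deg L''=-d-1<0$, and let $u\colon(L')^{p}\to L''$ be a non-zero map.
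Let $o_y$ be the order of $u$ at $y$, and put $Q_u=\sum\lfloor o_y/p\rfloor y$.
We say that an effective divisor $Q$ \emph{kills} $\xi\in H^1(L')$ if $\xi$ maps to zero in $H^1(L'(Q))$.

Suppose that $u\xi^p=0$.
Then $\xi^p$ is represented by a unique system of principal parts $(h_y)$ with poles of order at most $o_y$.
We call $y$ \emph{full} if $p\nmid o_y$ and the pole of $h_y$ has order exactly $o_y$.
The next argument is in the spirit of the Mason--Stothers theorem.

\begin{lem}\label{lem:exact}
If $u\xi^p=0$ and $Q_u$ does not kill $\xi$, then at least $d+3$ points are full.
\end{lem}

\begin{proof}
Represent $\xi$ by an ad\`ele $(\xi_y)$.
There is a rational section $\phi$ of $(L')^p$ such that $\xi_y^p-\phi-h_y$ is regular at $y$ for all $y$.
Let $\nabla$ be the canonical connection on $(L')^p$, whose kernel consists of the $p$-th powers.
Then $\nabla\phi$ has a pole of order at most $o_y+1$ at a full point, and at most $o_y$ elsewhere.
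So $u\nabla\phi$ is a section of $L''\otimes\Omega^1$ with at most simple poles at the full points, and this bundle has degree $-d-3$.
If fewer than $d+3$ points are full, then $\nabla\phi=0$ and $\phi=\phi_1^p$.
In that case $\xi_y-\phi_1$ has a pole of order at most $o_y/p$, so $Q_u$ kills $\xi$.
\end{proof}

\subsection{The effect of wild branch points}
We shall use Katz's bound \cite[Thm.~12]{Katz}: a subscheme of $\AAA^N$ cut out by $R$ equations of degree at most $\Delta$ has total compactly supported Betti number at most $3(\Delta+2)^{N+R}$.
Note that a monic polynomial $F$ of degree $n$ is squarefree exactly when
\begin{equation}\label{eq:bezout}
A_0F+A_1F'=1,\qquad\deg A_0<n,\quad\deg A_1<n
\end{equation}
has a solution, which is then unique.
So squarefreeness can be imposed with at most $2n$ new variables and $2n$ quadratic equations.

\begin{prop}\label{prop:wild}
Fix $\lambda\in k^\times$. Consider tuples of monic polynomials $(F_i,F_i^+)_{0\leq i\leq p-2}$ over $k$, of prescribed degrees, whose product is squarefree of degree $n$.
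Put $f=\lambda\prod(F_iF_i^+)^i$ and let $D$ be the divisor of zeros of $\prod F_i^+$.
Then at most $C^{n+1}q^{n-\deg D}$ of these tuples have $\sigma(\rho,D)>1$, where $\sigma$ is computed from $f$.
\end{prop}

\begin{proof}
As $D$ is reduced, $L'=L$.
By Serre duality, a non-zero homomorphism $H^1(L(D))\to\FF_p$ has the form $\xi\mapsto\Tr_{k/\FF_p}\Res(\xi g\,dt)$, where $g\neq0$ is a polynomial of degree at most $n$ vanishing on $D$.
It kills the image of $\wp$ exactly when the Cartier operator sends $fg\,dt$ to $g\,dt$, that is, when
\begin{equation}\label{eq:cartier}
\Theta^{(p-1)}=-g^p,\qquad\Theta=fg.
\end{equation}
Here the superscript denotes the $(p-1)$-th derivative.
By Katz's bound and Deligne's bound on weights, it is enough to show that the variety of solutions $(F_i,F_i^+,g)$ with $g\neq0$ has dimension at most $n-\deg D$.

Stratify by the orders of $g$ at the $n$ marked points and by the number $n'$ and the orders of its other zeros.
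The leading coefficient of $g$ and the positions of all these points are $1+n+n'$ parameters.
Write $\Theta=Q^p\Theta_0$, where $\Theta_0$ has $r$ distinct zeros, all of order less than $p$.
Let $\Theta_1$ be $\Theta_0$ divided by its radical, and put $h=\lfloor(\deg\Theta_0+1)/p\rfloor$.
The right side of \eqref{eq:cartier} has zero differential.
The differential of the left side has image
\[Q^p\cdot\{(\Theta_1R)^{(p-1)}:\deg R\leq r\}.\]

We claim that this space has dimension $h$.
Otherwise there is a non-zero $\xi=\sum_{i=1}^h\xi_it^{-i}$ with $\Res_\infty(\Theta_1R\,\xi^p\,dt)=0$ for all such $R$.
This says that $u\xi^p=0$ for the map
\[u=\Theta_1\colon\OO(-(h+1)\infty)^p\to\OO(-(r+2)\infty).\]
The order of $u$ at $\infty$ is $p(h+1)-2-\deg\Theta_0$, which lies between $0$ and $p-1$.
So $Q_u=0$, and $u$ has at most $r+1$ zeros. This contradicts Lemma \ref{lem:exact} with $d=r+1$.

Comparing degrees in \eqref{eq:cartier} gives $h\geq\deg g+1-\deg Q$.
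The solutions in the stratum therefore have dimension at most $n+(n'+\deg Q-\deg g)$.
An unmarked zero of $g$ of order $o$ contributes $1+\lfloor o/p\rfloor-o\leq0$ to the bracket.
A marked point contributes $0$ if $g$ does not vanish there, and at most $\lfloor(p-2+o)/p\rfloor-o\leq-1$ if it does.
So the bracket is at most $-\deg D$.
\end{proof}

\section{Betti numbers of Hurwitz spaces}\label{sec:betti}

\subsection{Coloured Hurwitz spaces}
We fix a bounded number of \emph{colours}, each with a conjugacy class of $H$. The classes may be trivial or repeated.
Let $\Conf_\bn$ be the space of configurations in $\AAA^1$ with $n_i$ points of colour $i$. Its coordinates are the coefficients of monic polynomials $F_i$.
Let $\Hur_\bn\to\Conf_\bn$ parametrise the connected $H$-covers of the complement with the given inertia classes, pointed at the tangential base point at $\infty$.

As $p\nmid\#H$, this map is finite \'etale and is defined over the Witt ring $W(\kb)$.
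Ordered configuration spaces have compactifications with relative normal crossings boundary \cite{FM}.
We use two standard consequences of this and Abhyankar's lemma \cite[XIII]{SGA1}.
\begin{enumerate}
\item If $\pi$ maps $\Hur_\bn$ to the configuration space of some of the colours, then the sheaves $R^i\pi_!\QQ_\ell$ are lisse over $W(\kb)$.
\item A lisse sheaf on a configuration space over $W(\kb)$ is tame on the ordered configuration space. Its cohomology agrees with that on either geometric fibre.
\end{enumerate}

\begin{prop}\label{prop:betti}
Divide the colours into two sets, with degree vectors $\bn$ and $\bn'$, where $|\bn'|\leq w$.
Let $Z\subset\Conf_{\bn'}\times\AAA^w$ be cut out over $\kb$ by at most $w$ equations of degree at most $\Delta$, and put $Y=\Hur_{\bn,\bn'}\times_{\Conf_{\bn'}}Z$. Then for all $\nu\geq0$,
\[\dim H_c^{2\dim Z+2|\bn|-\nu}(Y)\leq C^{1+w+\nu},\]
where $C$ depends only on $H$, $\Delta$ and the number of colours.
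\end{prop}

\noindent The point is that the bound does not depend on $\bn$. We first prove one that does.

\begin{lem}\label{lem:explicit}
The total compactly supported Betti number of $Y$ is at most $C^{1+w+|\bn|}$.
\end{lem}

\begin{proof}
Let $N=\#H$, let $N_i$ be the order of the inertia of colour $i$, and put $F=\prod F_i$. We may assume that $n=\deg F>0$.
Filter the coordinate ring $R$ of a cover by the pole order above $\infty$, with $\deg t=1$.
It has a $\kb[t]$-basis $e_1,\dots,e_N$ whose leading terms form a basis of $\gr R$.
The degrees $d_i$ of the $e_i$ lie in $\frac1N\ZZ_{\geq0}$ and satisfy
\[2\sum d_i=\sum(N-N/N_i)\deg F_i.\]
So there are at most $(Cn)^N$ possibilities for $(d_i)$.
These are the splitting types of a vector bundle on a root stack of $\PP^1$.
They divide $Y$ into locally closed pieces $Y'$, and over each piece the bases form a torsor $E$ under a connected linear group of rank $N$.

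Dividing by a connected unipotent group does not change the total Betti number.
Dividing by $\mathbb G_m$ multiplies it by at most one more than the dimension of the quotient, by the Gysin sequence.
Passing from a flag bundle to its base does not increase it.
So, up to a factor polynomial in $n+w$, it suffices to bound the Betti numbers of $E$.

Let $E'$ be the scheme parametrising the following data.
\begin{enumerate}
\item[(i)] A point of $Z$, the remaining $F_i$, and a solution of \eqref{eq:bezout}.
\item[(ii)] A commutative unital $\kb[t]$-algebra structure and an $H$-action on $R=\bigoplus\kb[t]e_i$, compatible with the degrees $d_i$, such that $\sum_{h\in H}h=\Tr$.
\item[(iii)] A polynomial matrix $T'$ and a non-zero scalar $\lambda$ such that $TT'=F\cdot\mathrm{id}$ and $\det T=\lambda\prod F_i^{N-N/N_i}$, where $T=(\Tr e_ie_j)$.
\item[(iv)] An algebra homomorphism $\gr R/(t-1)\to\kb$.
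\end{enumerate}
These data involve at most $C(n+w)$ variables and equations, of bounded degree. So Katz's bound applies to $E'$.

It remains to see that $E$ is open and closed in $E'$.
By (ii) and (iii), $R$ is an $H$-torsor away from $F=0$.
Since $\deg\det T=2\sum d_i$, it extends to a torsor over the root stack at $\infty$, and (iv) is a pointing.
Let $(R',\mathfrak m)$ be a complete local ring of $R$ above a zero of $F$, and let $R'^\vee$ be its trace dual.
By (iii), $FR'^\vee$ is an ideal of $R'$.
It contains $\mathfrak m$, because $F$ divides $\Tr\mathfrak m$.
It is a proper ideal, because $\det T$ vanishes to order less than $N$ and $H$ permutes the local rings transitively.
Hence $\operatorname{End}(\mathfrak m)=\operatorname{End}(R'^\vee)=R'$, so $R'$ is normal.
Thus $E'$ parametrises smooth pointed tame covers with a basis.
Connectedness and the inertia classes are locally constant in such a family.
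\end{proof}

\subsection{Removing the dependence on $\bn$}
We use the following case of \cite[Thm.~1.4.1]{LL}.
Let $c_1$ be a conjugacy class in a finite group, and consider the complex Hurwitz spaces of pointed connected covers with $n_1$ branch points of class $c_1$ and any prescribed numbers of other branch points.
Appending a branch point with monodromy $g\in c_1$ is an isomorphism on $H_i(-,\ZZ)$ when $n_1>Ii+J$.
The constants $I$ and $J$ depend only on $\#c_1$ and the order of $g$.

\begin{proof}[Proof of Proposition \ref{prop:betti}]
Let colour $1$ belong to the first set, with class $c_1$.
Let $T$ be the configuration space of all the other colours, and let $\pi\colon\Hur_{\bn,\bn'}\to T$ be the projection.
Over $\CC$, appending a distant point with monodromy $g\in c_1$ is a continuous map over $T(\CC)$.
We claim that on each fibre its relative homology vanishes in the degrees $i$ with $n_1>Ii+J$.
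Stability of this kind is studied in \cite{LL2}; we deduce what we need from \cite{LL}.

Let $i$ be the first degree in which the relative homology of the fibres with coefficients in $\FF_\ell$ is non-zero.
This homology forms a local system, which becomes constant on a connected finite cover $T'$ of $T(\CC)$.
The relative homology of the total spaces over $T'$ is then non-zero in degree $i$.
By the congruence subgroup property \cite{Asada,McReynolds}, every finite index subgroup of the pure braid group contains the stabiliser of a surjection from the free group to some finite group $\Lambda$.
So we may take $T'$ to be a component of a pointed Hurwitz space for $\Lambda$.
After enlarging $\Lambda$, its branch points have non-trivial and pairwise non-conjugate monodromies.
The total spaces over $T'$ are now unions of components of Hurwitz spaces for subgroups of $H\times\Lambda$ in which $c_1\times\{1\}$ is a conjugacy class.
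The quoted theorem gives $n_1\leq Ii+J$, which proves the claim.

It follows that on $T(\CC)$ the isomorphism class of the complex
\[\tau_{\geq-\nu}\big(R\pi_!\QQ_\ell[2n_1]\big)\]
is independent of $n_1$ for $n_1>I(\nu+1)+J$.
The same holds in the \'etale derived category of $T_\CC$ by \cite[\S6.1]{BBD}.
Applying (1) and (2) to $R\mathcal{H}om$ of two such complexes, we see that an isomorphism between them extends over $W(\kb)$.
So the independence also holds on $T_{\kb}$.

The group in the proposition is the compactly supported cohomology of this truncated complex on $T\times_{\Conf_{\bn'}}Z$, in a degree which does not involve $n_1$.
We may therefore assume that $n_1\leq C(1+\nu)$, and likewise for every entry of $\bn$.
Now apply Lemma \ref{lem:explicit}.
\end{proof}

Over $k$ we use rational types as colours.
A geometrically connected cover defined over $k$ has equally many branch points of each type in a given rational type.
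Such covers are thus the $k$-points of a smooth stack which over $\kb$ becomes $[\Hur_\bn/H]$.
The number of homomorphisms $\rho$, together with their coloured branch divisors, is $\#H$ times the groupoid count of these points.

\begin{cor}\label{cor:count}
Let $q$ be large. Prescribe the inertia classes at a fixed set of places of total degree $w$.
Then at most $C^{1+w}q^{|\bn|}$ regular $\rho$ with these classes, counted with their colourings, have remaining branch divisor of coloured degree $\bn$.
When no finite place is fixed, each geometrically connected component of the stack has at least $\frac12q^{|\bn|}$ points over $k$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:betti} with $Z$ a point, together with the trace formula and Deligne's bound.
\end{proof}

\section{The moduli space of lifts}\label{sec:mean}

In this section $p$ is odd and $\eta=1/(10p^2)$.
Fix a reduced divisor $S\ni\infty$, an effective divisor $D$ supported on $S$, and an inertia class, up to $q$-th powers, at each place of $S$. Write $\delta=\delta(D)$.
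Let $\mathcal R$ be the set of regular $\rho$ with these classes and with a prescribed number of branch points of each tame rational type outside $S$.
Assume that $n_0$ of these points have $\mu=0$ and that the other $n$ have $0<\mu\leq1/2$.

\begin{thm}\label{thm:mean}
If $q$ is large and $\deg S+\deg D\leq\eta n$, then
\[\Big|\sum_{\rho\in\mathcal R}\mathcal E(\rho,D)\Big|\leq C^nq^{\,n_0+n+\delta-\eta n/2}.\]
\end{thm}

\subsection{A complete intersection}
The bundles $L'$ and $L''$ are the same for all $\rho\in\mathcal R$.
Put $d=h^1(L'')$, $d'=h^1(L')$ and $R=\lfloor d/p\rfloor$.
We have $d=e-\deg D-1$ and $\eta n\geq1$. The hypotheses therefore give
\begin{equation}\label{eq:sizes}
\frac n{p-1}-\eta n\leq d\leq\frac n2+\eta n,\qquad d'=d+\delta,\qquad R\geq8\eta n.
\end{equation}
Let $U\subset H^1(L')=\AAA^{d'}$ be the open set of classes which are not killed by any effective divisor of degree $R$.
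Its complement has dimension at most $2R$, and hence codimension at least $R$.

\begin{lem}\label{lem:minor}
Every non-zero $\xi\in H^1(L')$ with $\wp\xi=0$ lies in $U$.
\end{lem}

\begin{proof}
Suppose that $\xi$ is represented by principal parts $(\xi_y)$ with poles bounded by a divisor $Q$ of degree $R$.
Then $(\wp\xi_y)$ has poles bounded by $pQ$ and represents zero.
As $H^0(L''(pQ))=0$, each $\wp\xi_y$ lies in $L''_y$. So each $\xi_y$ lies in $L'_y$, and $\xi=0$.
\end{proof}

Fix $\lambda$. Order the $n$ branch points, let $\alpha_i\leq(p-1)/2$ be their exponents, and let them vary in $X=(\PP^1)^n$, with coordinates $[x_i:z_i]$.
Multiplication by $f$ extends to the family of maps
\[u=u_0\prod_i(z_it-x_i)^{\alpha_i}\colon(L')^p\to L''.\]
The divisor of $u$ is the sum of $\sum\alpha_i[x_i:z_i]$ and a fixed divisor on $S$ with coefficients at most $p-1$.
Put $z=\prod z_i^{\alpha_i}$, and let $\overline Z\subset X\times U$ be the zero locus of
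\[\Psi=u\xi^p-z\xi\in H^1(L'').\]
This is a system of $d$ sections of the relatively ample bundle $\OO(\alpha_1,\dots,\alpha_n)$.

\subsection{The singular locus}
Stratify $X$ by the coincidences of the $n$ points with each other and with the points of $S$, and let $X^\circ$ be the open stratum.
Let $\Sigma\subset\overline Z$ be the set of $(x,\xi)$ at which the restriction of $\Psi(\cdot,\xi)$ to the stratum of $x$ is not a submersion.
It is closed, since in local coordinates the tangent spaces of nearby strata contain that of the stratum of $x$.

\begin{lem}\label{lem:sing}
We have $\max(d',\dim\Sigma)\leq n+\delta-3\eta n$.
\end{lem}

\begin{proof}
We first work over a stratum $T$ on which $z=0$, so that $\Psi=u\xi^p$.
The coordinates on $T$ are the positions $y$ of the clusters of points outside $S$.
Suppose that $r_1$ clusters have $p\nmid o_y$ and that $r_0$ have $p\mid o_y$.
The latter contain at least three points each, so $r_0\leq n/3$.

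The derivative of $\Psi$ with respect to $y$ is the class of the principal part $-o_yuh_y/(t-y)$.
This is a simple pole if $y$ is full, and zero otherwise.
Any $d$ simple poles at distinct points are independent in $H^1(L'')$.
So the rank of the differential is the minimum of $d$ and the number of full clusters.

Consider a point of $\Sigma$ at which $Q_u$ does not kill $\xi$.
Let $E$ be the set of those among the $r_1$ clusters which are not full. Then $r_1-\#E<d$. Put
\[\tilde u=u\Big/\prod_{y\in E}(t-y)\colon(L')^p\to L''(-\#E\cdot\infty).\]
Our point satisfies $\tilde u\xi^p=0$, and $Q_{\tilde u}\leq Q_u$ does not kill $\xi$.
By Lemma \ref{lem:exact} and the previous paragraph, both applied to $\tilde u$, this equation on $T$ has rank at least
\[d+\#E-\deg S>r_1-\deg S\]
at our point.
For fixed $\xi$ such points therefore form a set of dimension at most $r_0+\deg S$.
In total they have dimension at most $d'+n/3+\eta n$.

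Now consider the points at which $Q_u$ kills $\xi$.
They have dimension at most $\dim T+\deg Q_u$, and $\deg Q_u>R$ because $\xi\in U$.
As $\alpha_i\leq(p-1)/2$, a cluster of $h$ points contributes at most $(h-1)/2$ to $\deg Q_u$.
A point of $S$ at which $h$ points have collided contributes at most $(h+1)/2$.
Hence $2\deg Q_u\leq n-\dim T+\deg S$, and the dimension is at most $n+\eta n-R$.

Finally, $\Sigma$ is proper over $U$ and $z=0$ is a relatively ample divisor.
So each component of $\Sigma$ either is generically finite over its image in $U$, or meets $z=0$ in codimension at most one. Thus
\[\max(d',\dim\Sigma)\leq1+\eta n+\max(d'+n/3,\ n-R),\]
and the lemma follows from \eqref{eq:sizes}, since $\eta\leq1/90$.
\end{proof}

\subsection{The average of the defect}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $\cH$ be the stack of covers as in $\mathcal R$, together with an isomorphism of the associated $\FF_p^\times$-torsor with $\theta^{p-1}=f$, for our fixed $\lambda$.
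Let $\cY\to\cH$ parametrise the non-zero $\xi$ with $\wp\xi=0$.
Above a $k$-point there are $q^\delta\sigma(\rho,D)-1=q^\delta+\mathcal E(\rho,D)$ rational solutions.
Each $\rho$ occurs for exactly one $\lambda$, with $p-1$ isomorphisms.
It is therefore enough to bound $\#\cY(k)-q^\delta\#\cH(k)$.

Let $\pi$ be the map from $\cH$ to the configuration space of the $n$ points.
Pull back $R\pi_!\QQ_\ell[2n_0]$ to $X^\circ\times U$, and let $\cF$ be its extension by zero to $X\times U$.
Its cohomology sheaves lie in degrees at most zero, and they are lisse and tame on $X^\circ$.
In particular $\cF\in\pD^{\leq n+d'}$ for the perverse $t$-structure.
Let $i$ be the inclusion of $\overline Z$. The localised Euler class of $\Psi$ and adjunction give maps
\begin{equation}\label{eq:gysin}
i_*i^*\cF(-d)[-2d]\longrightarrow i_*i^!\cF\longrightarrow\cF.
\end{equation}

The complement of $\overline Z$ is a union of $d$ open sets which are affine over $U$.
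By Artin's vanishing theorem \cite[4.1.1]{BBD}, the cone of the second map lies in $\pD^{\leq n+d'+d-1}$, and so does its direct image on $U$.
Hence this cone has no compactly supported cohomology in degrees at least $n+2d'+d$. Also $i^!\cF\in\pD^{\leq n+d'+d}$.

The first map is an isomorphism outside $\Sigma$.
To see this, let $\beta\colon\widetilde X\to X$ be the Fulton--MacPherson compactification of $X^\circ$.
Its boundary has normal crossings, and each of its strata is smooth over a stratum of $X$.
Above a point of $\overline Z\setminus\Sigma$, the components of $\Psi$ and the equations of the boundary are therefore part of a system of local coordinates.
By Abhyankar's lemma, a tame sheaf with finite coefficients is \'etale locally pulled back from the boundary coordinates.
So the Gysin map is an isomorphism there. We pass to the $\ell$-adic limit and push forward by the proper map $\beta$.

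By Lemma \ref{lem:sing} we have $\dim\overline Z\leq n+\delta$.
So the source of \eqref{eq:gysin} also lies in $\pD^{\leq n+d'+d}$.
The cone of the first map lies in the same category and is supported on $\Sigma$.
It therefore has no compactly supported cohomology in degrees above $n+d'+d+\dim\Sigma$.

By Lemma \ref{lem:sing} again, \eqref{eq:gysin} induces an isomorphism on $H_c^{2n+2d'-\nu}$ for $\nu\leq\eta n$.
In these degrees we may replace $U$ by $\AAA^{d'}$ in the target, since the complement has codimension at least $8\eta n$.
The construction commutes with Frobenius and with permutations of the points of each colour.
Taking invariants and using Lemma \ref{lem:minor}, we obtain Frobenius-equivariant isomorphisms
\[H_c^{2(n_0+n+\delta)-\nu}(\cY)\cong H_c^{2(n_0+n)-\nu}(\cH)(-\delta)\qquad(\nu\leq\eta n).\]

These terms cancel in the trace formula for $\#\cY(k)-q^\delta\#\cH(k)$.
The equations $\wp\xi=0$ have bounded degree in $\xi$ and the coefficients of the $F_i$.
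They define a smooth scheme of dimension $n+\delta$, because their derivative in $\xi$ is surjective.
Apply Proposition \ref{prop:betti} to this scheme and to its zero section, treating the fixed points of $S$ as colours of the second set.
This bounds each remaining cohomology group by $C^{n+\nu}$. By Deligne's bound their total contribution is at most
\[\sum_{\nu>\eta n}C^{n+\nu}q^{\,n_0+n+\delta-\nu/2},\]
which gives the theorem for large $q$.
\end{proof}

\section{Counting global extensions}\label{sec:count}

\subsection{Reduction to local masses}
Let $c$ be a raising function which is not exceptional, and define $\Ht$ and $N(B)$ using $c$.
Call a minimal tame type \emph{neutral} if $\mu=0$ and \emph{active} otherwise.
Let $b_0\leq b$ be the number of neutral rational types.
A pair $(\rho,D)$ has height $\prod_xq_x^{c(\tau_x)}$, and we put
\[N^{\mathrm{loc}}(B)=p\sum_{\Ht(\rho,D)\leq B}\ \prod_x\omega_x(\tau_x).\]

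\begin{thm}\label{thm:reduction}
Let $q$ be large. Then $N(B)-N^{\mathrm{loc}}(B)$ is $O(B^a(\log B)^{b_0-1})$ if $b_0>0$, and $O(B^{a-\epsilon})$ if $b_0=0$.
\end{thm}

\begin{proof}
We group the pairs into \emph{families}, according to $\tau_\infty$ and the total degrees $n_\tau$ of the finite places of each non-trivial rational type.
The height $q^M$ and the number $\delta=\delta(D)$ are constant in a family.
Let $n_0$, $n_1$ and $n_2$ be the sums of the $n_\tau$ over the neutral, the active and the minimal wild types. Put
\[n_3=\sum_{\tau_x\text{ non-minimal}}(1+j_x+c(\tau_x))\deg x,\qquad w=1+n_1+n_2+n_3.\]
With $|\bn|=\sum n_\tau$, the inequality \eqref{eq:gap} gives
\begin{equation}\label{eq:budget}
|\bn|+\delta\leq aM-\kappa n_3.
\end{equation}
Let $S$ consist of $\infty$ and the places of minimal wild or non-minimal type.
Then $\deg S+\deg D\leq C(1+n_2+n_3)$. We claim that in each family
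\begin{equation}\label{eq:family}
\sum_{(\rho,D)}\sum_J(-1)^{\#J}\mathcal E(\rho,D_J)\ll C^wq^{aM-\epsilon w}.
\end{equation}

Suppose first that $\deg S+\deg D\leq\eta n_1$.
There are at most $q^{\deg S-1}$ choices of $S$ with its types, and at most $2^{\deg S}$ choices of $J$.
Since $c$ is not exceptional, Theorem \ref{thm:mean} applies to each choice.
The sum is therefore at most $C^wq^{|\bn|+\delta-\eta n_1/2}$ in absolute value.
As $n_2\leq n_1$, the claim follows from \eqref{eq:budget}.

Otherwise $n_1\leq C(1+n_2+n_3)$, and by \eqref{eq:budget} it is enough to prove the bound $C^wq^{|\bn|+\delta-n_2}$.
By Corollary \ref{cor:count} the family has at most $C^wq^{|\bn|}$ members.
Since $\delta\geq n_2$, this deals with the term $-1$ in $\mathcal E$.
For the other term, let $D^+$ be the reduced sum of the finite places of minimal wild type which are not in $J$.
Then $\delta(D_J)\leq\delta-n_2+\deg D^+$, and by Lemma \ref{lem:lifts}
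\[0\leq\sigma(\rho,D_J)-1\leq\sigma(\rho,D^+)-1\leq C^w.\]

Fix $\deg D^+$, and consider the finite places whose type is neither trivial nor neutral.
Record only their exponents $\alpha$ and whether they lie in $D^+$.
By Proposition \ref{prop:wild}, at most $C^wq^{|\bn|-n_0-\deg D^+}$ such records allow $\sigma(\rho,D^+)>1$.
Each record can be completed by types and a set $J$ in at most $C^w$ ways, because $\sum(1+j_x)\leq Cw$ over these places.
Each completion belongs to at most $C^wq^{n_0}$ homomorphisms $\rho$, by Corollary \ref{cor:count}.
Multiplying these bounds proves \eqref{eq:family}.

If we ignore the neutral degrees, at most $C^h$ families have $h\leq w<h+1$.
For fixed values of the other data, the sum of $q^{aM}$ over the neutral degrees with $q^M\leq B$ is $O(B^a(\log B)^{b_0-1})$ when $b_0>0$.
When $b_0=0$ we have $M\leq Cw$, so half of the saving in \eqref{eq:family} is a power of the height.
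In both cases the sum over $w$ converges for large $q$, and Lemma \ref{lem:lifts} gives the result.
\end{proof}

\subsection{The $a$- and $b$-invariants}

\begin{thm}\label{thm:main}
If $c$ is not exceptional and $q$ is large, then $N(B)\asymp B^a(\log B)^{b-1}$.
\end{thm}

\begin{proof}
Fix the places of non-minimal type and apply Corollary \ref{cor:count} with the minimal types as colours.
This shows that a family has at most $C^{1+n_3}q^{|\bn|}$ members.
By \eqref{eq:budget} it contributes at most $C^{1+n_3}q^{aM-\kappa n_3}$ to $N^{\mathrm{loc}}$.
Summing over the families and using Theorem \ref{thm:reduction} gives the upper bound.

For the lower bound, put $h=\#H\cdot\#(\ZZ/\#H\ZZ)^\times$, so that $\#H$ divides $(q^h-1)/(q-1)$.
Consider the families in which
\begin{itemize}
\item $n_\tau$ is a positive multiple of $h$ for each minimal $\tau$,
\item $n_\tau=h$ for each non-minimal tame $\tau$, and
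\item all other degrees vanish and $\tau_\infty$ is trivial.
\end{itemize}
By class field theory, for each $\gamma\neq1$ there is a regular $\langle\gamma\rangle$-cover over $k$ which is split at $\infty$ and branched at a single place of degree $h$, with inertia generator $\gamma$.
Harbater's patching theorem \cite{Harbater,Liu} glues any collection of such covers whose groups generate $H$.
The result is a regular $H$-cover over $k((s))$, whose branch locus is the disjoint union of theirs, with the same inertia classes.
So the Hurwitz stack of each of our families has a $k((s))$-point.
The component containing it is geometrically connected, since $k$ is algebraically closed in $k((s))$.
By Corollary \ref{cor:count} the family has at least $\frac12q^{|\bn|}$ members.

By the same corollary, at most $C^{\deg x}q^{|\bn|-\deg x}$ members have a given place $x$ in $D$. Moreover
\[\prod_x\omega_x(\tau_x)\geq q^\delta\Big(1-\sum_{x\in\operatorname{supp}D}q_x^{-1}\Big).\]
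So the family contributes at least
\[q^{|\bn|+\delta}\Big(\frac12-\sum_{i\geq1}(C/q)^i\Big)\gg q^{aM}\]
to $N^{\mathrm{loc}}$.
For large $B$, the number of these families with $\log_qB-C\leq M\leq\log_qB$ is $\gg(\log B)^{b-1}$.
If $b>b_0$, the lower bound now follows from Theorem \ref{thm:reduction}.

If $b=b_0$, then $D=0$ and $e$ is bounded in these families.
Replace $D$ by $j\infty$, for a fixed $j>e$ prime to $p$.
Then $\sigma(\rho,D_J)=1$ for both sets $J$, so by Lemma \ref{lem:lifts} each $\rho$ has a regular lift of level exactly $D$.
This changes the height by a constant factor, and the lower bound follows again.
\end{proof}

\begin{cor}\label{cor:disc}
Let $q$ be large. Theorem \ref{thm:main} applies to the discriminant of the Galois extension, for every $G$.
If $G=\ZZ/p\ZZ\rtimes\ZZ/m\ZZ\subset S_p$ with $m\geq5$ odd, then it applies to the discriminant of the extension of degree $p$, with $a=\frac{2m}{(m+1)(p-1)}$ and $b=1$.
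\end{cor}

\begin{proof}
The discriminant exponent is twice the $\bv$-function of the permutation representation \cite[Thm.~4.8]{WY}.
In the regular representation every possible value of $s_0$ occurs.
If $\mu(\gamma)>1/2$, then some block ends with a large entry, contrary to \eqref{eq:star}. So this representation is not exceptional.

In degree $p$, a tame type of order $l\geq3$ has exponent $(p-1)(1-1/l)$, and a wild type has exponent $(p-1)(1+j-\mu)$.
So $(p-1)(1+\delta)/c$ is at most $3/2$ on tame types and at most $(1+j)/(j+1/m)$ on wild types.
Its maximum is $2m/(m+1)>3/2$, attained only for $j=1$ and $\mu=1-1/m$.
\end{proof}

\subsection{The leading constant}

\begin{thm}\label{thm:constant}
Let $G=\ZZ/p\ZZ\rtimes\ZZ/m\ZZ$ be non-abelian, let $V$ be faithful and not exceptional, and let $q\equiv1\pmod m$ be large.
Suppose that the elements $\gamma$ of the minimal types generate $\ZZ/m\ZZ$.
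Then there is a positive periodic function $\beta$ on $\frac1m\ZZ$ such that
\[N(q^M)=\big(\beta(M)+O(1/M)\big)q^{aM}M^{b-1},\]
and
\[\lim_{s\to a^+}(s-a)^b\sum_{\varphi\text{ regular}}\Ht(\varphi)^{-s}
=\frac{p}{\prod_{\tau\text{ minimal}}\bv(\tau)}\left(\frac{q}{(q-1)\log q}\right)^{b}\prod_x(1-q_x^{-1})^bZ_x(a).\]
\end{thm}

\begin{proof}
Since $\chi\neq1$, some minimal type has $\mu\neq0$, and so $b_0<b$.
By Theorem \ref{thm:reduction} we may replace $N$ by $N^{\mathrm{loc}}$ in both statements.
By Kummer theory, a finitely supported collection $(\gamma_x)$ comes from exactly $m$ homomorphisms $\rho$ if $\prod\gamma_x^{\deg x}=1$, and from none otherwise.
If we also allow non-regular $\rho$, the Dirichlet series of $N^{\mathrm{loc}}$ is therefore
\[p\sum_{\psi\in\widehat H}\ \prod_x\ \sum_{\tau=(\gamma,j)}\psi(\gamma)^{\deg x}\omega_x(\tau)\,q_x^{-s\bv(\tau)}.\]
By \eqref{eq:gap}, the Euler product for $\psi$ is the product of
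\[\prod_{\tau\text{ minimal}}\ \prod_x\left(1-\psi(\gamma)^{\deg x}q_x^{-1-(s-a)\bv(\tau)}\right)^{-1}\]
and a function holomorphic for $\operatorname{Re}s>a-\epsilon$.
Each inner product is a shift of the zeta function of $\PP^1$.
Near the line $\operatorname{Re}s=a$ its poles are simple and occur where $\psi(\gamma)=q^{(s-a)\bv(\tau)}$.

The non-regular $\rho$ are removed by M\"obius inversion over the proper subgroups of $H$.
The resulting series have the same shape, but each omits a minimal type, so their poles have order less than $b$.
Extracting coefficients gives the first formula, and $\beta$ is positive by Theorem \ref{thm:main}.

At $s=a$ only $\psi=1$ gives a pole of order $b$.
Its Euler factor is $Z_x(s)$, because there are $mp\,\omega_x(\tau)$ local homomorphisms of type $\tau$.
The zeta function of $K$ has residue $q/((q-1)\log q)$ at $1$, which gives the second formula.
\end{proof}

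\subsection{The leading constant for $S_3$}
Let $p=3$, and let $V$ be the projective cover of the sign representation of $S_3$, as in \cite[\S5.2]{TY}.
For a transposition $\gamma$ there is one block, with entries $\frac12,0,\frac12$.
Lemma \ref{lem:v} shows that $a=1$ and that the minimal types are
\[(\gamma,0),\quad(\gamma,1),\quad(1,1),\quad(1,2),\qquad\text{with }\bv=1,\,2,\,2,\,3.\]
Summing over all types gives $Z_x(1)=1+4q_x^{-1}+q_x^{-2}$.
This agrees with the class $\mathbb L^3+4\mathbb L^2+\mathbb L$ of the crepant resolution computed in \cite{TY}.
For $q$ a large power of $3$ we conclude that $N(B)\asymp B(\log B)^3$, and
\[\lim_{s\to1^+}(s-1)^4\sum_{\varphi\text{ regular}}\Ht(\varphi)^{-s}
=\frac14\left(\frac q{(q-1)\log q}\right)^4\prod_x\left(1-\frac1{q_x}\right)^4\left(1+\frac4{q_x}+\frac1{q_x^2}\right).\]

\end{document}
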